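\documentclass[onefignum,onetabnum]{siamart171218}
\usepackage{amsfonts,amssymb,mathtools}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{ass}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\diag}{\operatorname{diag}}

\title{Optimal Parareal Algorithms for Nonlinear Parabolic Problems with Discontinuous Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parareal is used for nonlinear eddy current problems with switched sources, although these stiff, quasilinear, differential-algebraic systems lie outside its convergence theory. We show that with a suitable linear coarse propagator, Parareal converges for such systems from every initial guess with the factor $(\kappa-1)/(\kappa+1)$, where $\kappa$ is the contrast of the nonlinearity. The estimate is independent of the source, the spatial mesh, the final time, and the number and length of the time intervals. We then prove that no deterministic method built on calls of the fine propagator has a better factor, even with unlimited coarse computations and any number of calls per iteration. For nonlinearities derived from a convex energy, we prove that the optimal number of iterations for each error reduction by the factor $\e$ is $(1+o(1))\kappa/2$ as $\kappa\to\infty$. A coarse propagator made of two linear Backward Euler steps attains this number.
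\end{abstract}

\begin{keywords}
Parallel-in-time solution, Parareal, discontinuous inputs, quasilinear parabolic problems, eddy currents, lower bounds
\end{keywords}

\begin{AMS}
65M12, 65L80, 65Y05, 65Y20, 78M10
\end{AMS}

\section{Introduction}

The Parareal algorithm of Lions, Maday, and Turinici \cite{LMT} solves an evolution problem on many time intervals at once with an accurate fine propagator, and it couples the intervals with a cheap coarse propagator. It is useful only if the number of iterations stays far below the number of intervals. A survey of this and related methods is given in \cite{GWZ}.

For linear parabolic problems with constant coefficients, Gander and Vandewalle \cite{GV} proved convergence with a factor independent of the mesh and the final time. Tight linear bounds are derived in \cite{South}, and optimized coarse propagators in \cite{JLZ}. Less is known for nonlinear problems. The estimate of Gander and Hairer \cite{GH} requires smoothness, and its constants grow with the stiffness and the final time. Li, Lin, Wu, and Zhou \cite{LLWZ} recently treated semilinear equations with $H^2$ initial data, and recovered the linear factor up to a term of order $\Delta T|\log\Delta T|$. Time-periodic problems are analyzed in \cite{GJSZ}.

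Electrical machines fit none of these settings. Magnetic saturation makes the principal part nonlinear, non-conducting regions make the mass matrix singular, and the supply is a pulse-width-modulated (PWM) signal. Parareal has been applied to eddy current problems since \cite{SNC}; see \cite{CKS} for differential-algebraic equations (DAEs). Gander, Kulchytska-Ruchka, Niyonzima, and Sch\"ops \cite{GKNS} proposed to give the coarse propagator only a smooth part of the source, and a periodic version followed in \cite{GKS}. Their induction machine experiment is successful but, as they point out, is not covered by their analysis. The closest result we know for this class is due to Egger and Schafelner \cite{ES}. They prove global, mesh-independent convergence of a different iteration, each step of which solves a linear problem coupling all fine time steps.

In this paper we determine whether Parareal can be made to converge uniformly for this class, and how fast any method of its kind can be. Let $\kappa$ be the ratio between the upper and lower bounds for the Jacobian of the nonlinearity, relative to a reference stiffness matrix. We prove the following.
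\begin{itemize}
\item A linear coarse propagator gives global convergence with the factor $q=(\kappa-1)/(\kappa+1)$, for every square integrable source and every partition (Theorem~\ref{thm:opt}).
\item A coarse propagator which costs two linear solves needs at most $\kappa/2+10$ iterations for each error reduction by the factor $\e$ (Theorem~\ref{thm:cheap}).
\item No deterministic method based on fine propagators beats the factor $q$. For problems with a convex energy, none beats $\kappa/2$ iterations to leading order (Theorem~\ref{thm:lower}). This holds even if the method knows the nonlinearity exactly: the ripple of the source alone is the obstacle.
\end{itemize}
To our knowledge, these are the first global convergence estimates for Parareal that are uniform over a class of quasilinear parabolic problems, and the first matching lower bounds.

Section~\ref{sec:setting} describes the class of problems. Section~\ref{sec:orig} recalls Parareal and shows why the usual coarse propagators can fail. The new algorithms are analyzed in Section~\ref{sec:new}, and their optimality is proved in Section~\ref{sec:lower}. Section~\ref{sec:eddy} applies the estimates to the eddy current problem, and Section~\ref{sec:concl} concludes.

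\section{Problem setting}\label{sec:setting}

We study the problem
\begin{equation}\label{eq:dae}
(Mu)'(t)+K(t,u(t))=f(t),\quad t\in(0,T],\qquad Mu(0)=Mu_0,
\end{equation}
in $\R^d$, where $M$ is symmetric positive semidefinite. We write $|x|$ for the Euclidean norm and $\|x\|_B^2=x^\top Bx$. For given $0<\alpha<\beta$ we set
\[
\gamma=\frac{\alpha+\beta}2,\quad \delta=\frac{\beta-\alpha}2,\quad s=\sqrt{\alpha\beta},\quad \kappa=\frac\beta\alpha,\quad q=\frac\delta\gamma=\frac{\kappa-1}{\kappa+1},
\]
so that $\gamma^2=\delta^2+s^2$.

\begin{ass}\label{ass:K}
The map $K$ is measurable in $t$, and $K(\cdot,0)\in L^2$. There are symmetric positive definite matrices $A(t)$, measurable in $t$ and bounded together with their inverses, such that for all $t,u,v$
\begin{equation}\label{eq:sector}
\|K(t,u)-K(t,v)-\gamma A(t)(u-v)\|_{A(t)^{-1}}\le\delta\|u-v\|_{A(t)} .
\end{equation}
\end{ass}

\begin{ass}\label{ass:f}
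The source $f$ belongs to $L^2(0,T;\R^d)$.
\end{ass}

Condition \eqref{eq:sector} is the one used in \cite{ES}. It makes $K$ strongly monotone with constant $\alpha$ and Lipschitz with constant $\beta$ in these norms. It holds if $K=\nabla_u\Phi$ with $\alpha A\le\nabla_u^2\Phi\le\beta A$, in which case we speak of a \emph{gradient problem}.

By strong monotonicity, the equations of \eqref{eq:dae} in $\ker M$ determine the component of $u$ in $\ker M$ as a Lipschitz function of the remaining components. These satisfy a Carath\'eodory equation, so \eqref{eq:dae} has a unique solution. Initial and end values enter only through their product with $M$, and we always regard them as elements of $\R^d/\ker M$.

Let $0=T_0<\dots<T_N=T$ be any partition, $I_n=(T_{n-1},T_n]$ and $\tau_n=T_n-T_{n-1}$. We treat two fine propagators at the same time.
\begin{itemize}
\item \emph{Exact propagator.} A \emph{path} on $I_n$ is a function $w\in L^2$ with $Mw\in H^1$. We set $M\partial w=(Mw)'$ and $J(w)=0$.
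\item \emph{Backward Euler (BE) with arbitrary steps $h_j$.} A \emph{path} consists of an initial value $w_0$ and a step function with the value $w_j$ on the $j$th step. There we set $\partial w=(w_j-w_{j-1})/h_j$, and we let $J(w)=\sum_j\|w_j-w_{j-1}\|_M^2$. The data $A$, $K$, $f$ are taken constant in $t$ on each step.
\end{itemize}
In both cases, a path with initial value $x$ and end value $y$ satisfies
\begin{equation}\label{eq:energy}
2\int_{I_n}w^\top M\partial w\dt=\|y\|_M^2-\|x\|_M^2+J(w).
\end{equation}
The fine propagator $\F_n(x)$ returns the end value of the path which starts at $x$ and solves $M\partial w+K(t,w)=f$ on $I_n$. From now on, $u$ denotes the sequential fine solution. Errors are measured in the energy norm,
\[
\|w\|_n^2=\int_{I_n}\|w\|_{A(t)}^2\dt,\qquad \|w\|^2=\sum_{n=1}^N\|w\|_n^2 .
\]

\section{The original Parareal algorithm and its limitations}\label{sec:orig}

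Given coarse propagators $\G_n$ and an initial guess $U_n^0$, Parareal computes
\begin{equation}\label{eq:parareal}
U_0^{k+1}=u_0,\qquad U_n^{k+1}=\F_n(U_{n-1}^k)+\G_n(U_{n-1}^{k+1})-\G_n(U_{n-1}^k),\quad n=1,\dots,N .
\end{equation}
We write $e_n^k=U_n^k-u(T_n)$, and we let $u^k$ be the function which on each $I_n$ is the fine solution starting from $U_{n-1}^k$.

If the propagators are multiplications by scalars $F$ and $G\in(0,1)$, then the norm of the $k$th power of the error iteration matrix, in the maximum norm, tends to $(|F-G|/(1-G))^k$ as $N\to\infty$; see \cite{GV}.

The algorithm of \cite{GKNS} splits $f=\bar f+\tilde f$ and takes for $\G_n$ a time step for the nonlinear problem with the smooth source $\bar f$. Its analysis uses that the effect of $\tilde f$ over one interval does not depend on the initial value. This is true for linear equations. For nonlinear equations it can fail badly.

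\begin{exa}\label{ex}
\upshape Let $u=(v,z)$, $M=\diag(1,0)$ and $\Phi=\frac12[\psi(v+z)+\psi(v-z)]$, where $\psi$ is even, $\psi''=\alpha$ on $(-1,1)$ and $\psi''=\beta$ elsewhere. This is a gradient problem with $A=I$. Let $f=(0,\pm2\beta)$ be a fast square wave, so that $\bar f=0$. For $|v|\le1$ the fine problem has $|z|\ge2$ and reads $v'+\beta v=0$. The coarse problem has $z=0$ and reads $v'+\alpha v=0$. For small data and a BE coarse step $\tau$, the factor is therefore
\[
\frac{|\e^{-\beta\tau}-(1+\alpha\tau)^{-1}|}{1-(1+\alpha\tau)^{-1}}\longrightarrow\kappa-1\qquad(\tau\to0).
\]
For $\kappa>2$ the iteration amplifies errors on long time domains, however small the coarse step is.
\end{exa}

The ripple changes the material that the fine propagator sees. A robust coarse propagator has to allow for every material between $\alpha A$ and $\beta A$.

\section{New Parareal algorithms for nonlinear problems with non-smooth sources}\label{sec:new}

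We use \eqref{eq:parareal} with a \emph{linear} coarse propagator $\G_n(x)=G_nx$. A coarse source term would cancel in \eqref{eq:parareal}, so the smooth input matters only for the initial guess and for the choice of $A$. For a path $w$ on $I_n$ from $x$ to $y$, we define
\begin{align}
E_n(w)&=\int_{I_n}\|M\partial w\|_{A^{-1}}^2\dt+s^2\|w\|_n^2,\notag\\
Q_n(w)&=\int_{I_n}\|M\partial w+\gamma Aw\|_{A^{-1}}^2\dt-\delta^2\|w\|_n^2
=E_n(w)+\gamma\big(\|y\|_M^2-\|x\|_M^2+J(w)\big),\label{eq:Q}
\end{align}
where the last equality follows from \eqref{eq:energy}. The source drops out of the difference of two fine solutions. Hence \eqref{eq:sector} gives
\begin{equation}\label{eq:basic}
Q_n(w)\le0\quad\text{and}\quad E_n(w)\le(\beta^2+s^2)\|w\|_n^2\qquad\text{for }w=u^k-u .
\end{equation}
This is all that we use about $K$ and $f$.

\subsection{The optimal coarse propagator}

The paths on $I_n$ form a Hilbert space with the norm $E_n^{1/2}$, and $Q_n\ge E_n$ on paths with initial value zero. Thus $Q_n$ has a unique minimizer $S_nx$ among the paths with initial value $x$, and $S_n$ is linear. We define
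\begin{equation}\label{eq:Gopt}
G_nx=\text{the end value of }S_nx,\qquad R_n(x)=-Q_n(S_nx).
\end{equation}
By minimality,
\begin{equation}\label{eq:orth}
Q_n(S_nx+p)=Q_n(p)-R_n(x)\quad\text{for every path $p$ with initial value zero.}
\end{equation}

For the exact propagator and $A(t)=A_n$ on $I_n$, the Euler--Lagrange equation can be solved explicitly. If $M\phi=\mu A_n\phi$ with $\mu>0$, then
\[
G_n\phi=\Big(\cosh\frac{s\tau_n}\mu+\frac\gamma s\sinh\frac{s\tau_n}\mu\Big)^{-1}\phi .
\]

The key estimate is a completion of squares, in the spirit of the theory of dissipative systems \cite{Wil}.

\begin{lem}\label{lem:key}
Every path $v$ with initial value $x$ satisfies $R_n(x)\le(\delta^2/s^2)E_n(v)$.
\end{lem}
\begin{proof}
Let $m=\gamma/s>1$, so that $m^2-1=\delta^2/s^2$. For any path put $v_\pm=A^{-1}M\partial v\pm sv$. Then
\[
2E_n(v)=\|v_+\|_n^2+\|v_-\|_n^2,\qquad 4s\int_{I_n}v^\top M\partial v\dt=\|v_+\|_n^2-\|v_-\|_n^2,
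\]
and $2Q_n(v)=(1+m)\|v_+\|_n^2+(1-m)\|v_-\|_n^2$. Expanding both sides shows that any two paths satisfy
\begin{multline*}
Q_n(w)+(m^2-1)E_n(v)-\frac{2\delta^2}\gamma\int_{I_n}(w-v)^\top M\partial(w-v)\dt\\
=\frac{m+1}{2m}\|w_++(m-1)v_+\|_n^2+\frac{m-1}{2m}\|w_--(m+1)v_-\|_n^2 .
\end{multline*}
Take $w=S_nx$. Then $w-v$ starts at zero, so the integral is nonnegative by \eqref{eq:energy}. Hence $Q_n(w)+(m^2-1)E_n(v)\ge0$.
\end{proof}

\begin{thm}\label{thm:opt}
Let Assumptions~\ref{ass:K} and \ref{ass:f} hold, and let the fine propagator be exact or BE. For every partition and every initial guess, Parareal with the coarse propagator \eqref{eq:Gopt} satisfies
\begin{equation}\label{eq:main}
\|u^k-u\|\le\sqrt2\,(\kappa+1)\Big(\frac{\kappa-1}{\kappa+1}\Big)^k\|u^0-u\| .
\end{equation}
Moreover, each iteration contracts the norm $\tn{e}^2=\sum_{n=1}^NR_n(e_{n-1})$ by the factor $q$.
\end{thm}
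\begin{proof}
We first compare $R_n$ with the energy norm. Let $w=u^k-u$ on $I_n$, with initial value $x=e_{n-1}^k$. Let $\tilde w$ solve $M\partial\tilde w+\gamma A\tilde w=0$ with the same initial value. Then $Q_n(\tilde w)=-\delta^2\|\tilde w\|_n^2$, so $R_n(x)\ge\delta^2\|\tilde w\|_n^2\ge0$. Since $Q_n(w)\le0$ and $Q_n(\tilde w)\le0$, \eqref{eq:orth} gives
\begin{equation}\label{eq:defect}
s^2\|w-S_nx\|_n^2\le Q_n(w-S_nx)\le R_n(x),
\end{equation}
and the same bound for $\tilde w$. The triangle inequality, Lemma~\ref{lem:key} and \eqref{eq:basic} now yield
\begin{equation}\label{eq:equiv}
\|w\|_n\le\Big(\frac1\delta+\frac2s\Big)R_n(x)^{1/2},\qquad R_n(x)\le\delta^2(\kappa+1)\|w\|_n^2 .
\end{equation}

Next we prove the contraction. On $I_n$ define
\[
p_n=(u^k-u)-S_ne_{n-1}^k,\qquad v_n=S_ne_{n-1}^{k+1}+p_n .
\]
The path $p_n$ starts at zero, so $v_n$ starts at $e_{n-1}^{k+1}$. The end value of $v_n$ is
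\[
G_ne_{n-1}^{k+1}+\F_n(U_{n-1}^k)-u(T_n)-G_ne_{n-1}^k=e_n^{k+1}.
\]
By \eqref{eq:orth} and \eqref{eq:defect},
\[
\sum_nQ_n(v_n)=\sum_n\big(Q_n(p_n)-R_n(e_{n-1}^{k+1})\big)\le\tn{e^k}^2-\tn{e^{k+1}}^2 .
\]
On the other hand, the boundary terms in \eqref{eq:Q} telescope, and $e_0^{k+1}=0$. With Lemma~\ref{lem:key} we get
\[
\sum_nQ_n(v_n)\ge\sum_nE_n(v_n)\ge\frac{s^2}{\delta^2}\tn{e^{k+1}}^2 .
\]
As $1+s^2/\delta^2=q^{-2}$, this proves $\tn{e^{k+1}}\le q\tn{e^k}$. Estimate \eqref{eq:main} follows from \eqref{eq:equiv}, because $\sqrt{\kappa+1}\,(1+2\delta/s)\le\sqrt{\kappa+1}\,(1+\sqrt\kappa)\le\sqrt2(\kappa+1)$.
\end{proof}

\subsection{A coarse propagator with two linear solves}

The propagator \eqref{eq:Gopt} does not depend on the source or on the iterates, but it need not be cheap to apply. We now assume that $A(t)=A_n$ on $I_n$. We take one BE half step with the softest admissible material and one with the stiffest,
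\begin{equation}\label{eq:Gcheap}
G_n=\big(M+\tfrac12\tau_n\beta A_n\big)^{-1}M\,\big(M+\tfrac12\tau_n\alpha A_n\big)^{-1}M .
\end{equation}
We set
\[
\varepsilon=\frac{s^2}{\gamma^2}=\frac{4\kappa}{(\kappa+1)^2},\qquad \tilde\varepsilon=\frac\varepsilon{1+4\varepsilon},\qquad \tilde q=\sqrt{1-\tilde\varepsilon}.
\]

\begin{lem}\label{lem:scalar}
Let $w$ be a scalar path on $(0,\vartheta]$ from $x$ to $y$, with $M=1$. Put $H=\vartheta+\varepsilon\vartheta^2/4$, $g=1/(1+H)$ and
\[
Z=\int_0^\vartheta\big((\partial w)^2+\varepsilon w^2\big)\dt+J(w)-\frac{(y-x)^2}H .
\]
Then $Z\ge\varepsilon\int_0^\vartheta w^2\dt$ and $Z\ge\tilde\varepsilon(1-g)x^2$.
\end{lem}
\begin{proof}
The first claim follows from $(y-x)^2\le\vartheta\int(\partial w)^2\dt$. In the BE case, $w$ differs from its piecewise linear interpolant by at most $J(w)^{1/2}$. In both cases, integration by parts therefore gives, for $0<\ell\le\vartheta$,
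\begin{equation}\label{eq:trace}
x=\frac1\ell\int_0^\ell w\dt-\int_0^\ell\Big(1-\frac t\ell\Big)\partial w\dt+r,\qquad r^2\le J(w).
\end{equation}

Suppose that $\vartheta\le6$. Take $\ell=\vartheta$ and put $p=\partial w-(y-x)/\vartheta$. The second integral in \eqref{eq:trace} equals $(y-x)/2+\int(\frac12-t/\vartheta)p\dt$. Since $1/\vartheta-1/H=\varepsilon/(4+\varepsilon\vartheta)$, we have
\[
Z=\varepsilon\int w^2\dt+\frac{\varepsilon(y-x)^2}{4+\varepsilon\vartheta}+\int p^2\dt+J(w).
\]
The Cauchy--Schwarz inequality and $1/\vartheta\le1/H+\varepsilon/4$ give
\[
\varepsilon x^2\le\Big(\frac1\vartheta+\frac{4+\varepsilon\vartheta}4+\frac{\varepsilon\vartheta}{12}+\varepsilon\Big)Z\le\Big(1+\frac1H+4\varepsilon\Big)Z .
\]

Suppose that $\vartheta>6$, and take $\ell=3$. From $Z\ge\varepsilon\int w^2\dt+\frac{\varepsilon\vartheta}{4+\varepsilon\vartheta}\int(\partial w)^2\dt+J(w)$ we obtain
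\[
\varepsilon x^2\le\Big(\frac13+\frac{4+\varepsilon\vartheta}\vartheta+\varepsilon\Big)Z\le(1+2\varepsilon)Z .
\]
In both cases $\varepsilon x^2\le(1+4\varepsilon)(1+1/H)Z$, and $1+1/H=1/(1-g)$.
\end{proof}

\begin{thm}\label{thm:cheap}
Let Assumptions~\ref{ass:K} and \ref{ass:f} hold with $A(t)=A_n$ on $I_n$, and let the fine propagator be exact or BE. Let $G_n$ be given by \eqref{eq:Gcheap}, and put $D_n=M(I-G_n)$ and $\tn e_D^2=\sum_n\|e_{n-1}\|_{D_n}^2$. Then, for every initial guess,
\[
\tn{e^{k+1}}_D\le\tilde q\,\tn{e^k}_D,\qquad \|u^k-u\|\le\frac{\sqrt\gamma}s\,\tilde q^{\,k}\tn{e^0}_D,\qquad \frac1{|\log\tilde q|}\le\frac\kappa2+10 .
\]
For the exact fine propagator we also have $\|u^k-u\|\le2(\kappa+1)\tilde q^{\,k}\|u^0-u\|$.
\end{thm}
\begin{proof}
Fix $n$, and choose coordinates in which $A_n=I$ and $M=\diag(\mu_i)$. In a coordinate with $\mu_i>0$, we rescale time by the factor $\gamma/\mu_i$, so that the interval has length $\vartheta_i=\gamma\tau_n/\mu_i$. In this coordinate $G_n$ acts as the number $g_i=1/(1+H_i)$ of Lemma~\ref{lem:scalar}. Put $W_n=M(I-G_n)^{-1}$. Both $D_n$ and $W_n$ are diagonal and nonnegative, and for all $x,y$ one checks coordinatewise that
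\begin{equation}\label{eq:id}
\|y-G_nx\|_{W_n}^2=\|x\|_{D_n}^2+\|y\|_M^2-\|x\|_M^2+\sum_{\mu_i>0}\mu_i\frac{(y_i-x_i)^2}{H_i}.
\end{equation}
Let $w=u^k-u$ go from $x$ to $y$ on $I_n$, and let $Z_i$ be the quantity of Lemma~\ref{lem:scalar} for its $i$th coordinate. By \eqref{eq:basic}, \eqref{eq:Q} and \eqref{eq:id},
\[
0\ge\frac{Q_n(w)}\gamma=\|y-G_nx\|_{W_n}^2-\|x\|_{D_n}^2+\sum_{\mu_i>0}\mu_iZ_i+\frac{s^2}\gamma\sum_{\mu_i=0}\int_{I_n}w_i^2\dt .
\]
The two bounds of Lemma~\ref{lem:scalar} give
\begin{equation}\label{eq:two}
s^2\|w\|_n^2\le\gamma\|x\|_{D_n}^2,\qquad \|y-G_nx\|_{W_n}^2\le\tilde q^{\,2}\|x\|_{D_n}^2 .
\end{equation}
By \eqref{eq:parareal}, $y-G_nx=e_n^{k+1}-G_ne_{n-1}^{k+1}$. We apply \eqref{eq:id} to the pair $(e_{n-1}^{k+1},e_n^{k+1})$ and sum over $n$. The terms with the $M$-norm telescope, so
\[
\tn{e^{k+1}}_D^2\le\sum_n\|e_n^{k+1}-G_ne_{n-1}^{k+1}\|_{W_n}^2\le\tilde q^{\,2}\tn{e^k}_D^2 .
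\]
The estimate for $u^k-u$ follows from \eqref{eq:two}. Furthermore, $1/|\log\tilde q|\le2/\tilde\varepsilon=(\kappa+1)^2/(2\kappa)+8\le\kappa/2+10$.

Finally, if $J=0$, then $\gamma\tilde\varepsilon\|x\|_{D_n}^2\le\gamma\sum_i\mu_iZ_i\le E_n(w)\le2\beta\gamma\|w\|_n^2$ by \eqref{eq:basic}. Applying this with $k=0$ gives the last claim, since $(\kappa+1)/\tilde\varepsilon\le4(\kappa+1)^2$.
\end{proof}

\begin{rem}\label{rem:per}
\upshape For time-periodic problems, one replaces $U_0^{k+1}=u_0$ by $U_0^{k+1}=U_N^{k+1}$, as in \cite{GJSZ,GKS}. The boundary terms still telescope, so both theorems hold unchanged, with $u$ the periodic solution. The same inequalities show that the homogeneous periodic coarse problem has only the zero solution, so the iteration is well defined.
\end{rem}

\section{Optimality of the new algorithms}\label{sec:lower}

We now ask whether a better coarse model, a Krylov acceleration, or more processors could improve these rates. In this section the fine propagator is exact.

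An \emph{algorithm with $k$ rounds and width $P$} is a deterministic procedure of the following kind. It knows $M$, $K$, $A$, $\alpha$, $\beta$, $u_0$ and the partition, and it may compute with them without limit. In each round it selects up to $P$ states for each interval $I_n$, depending on all earlier answers, and receives their images under $\F_n$. At any time it may also request finitely many point values of $f$ and finitely many integrals $\int_0^Tg^\top f\dt$ with $g\in L^2$. It ends by returning states $\hat U_0,\dots,\hat U_{N-1}$, and we let $\hat u$ be the piecewise fine solution starting from them.

This model contains our algorithms and the original Parareal algorithm. It also contains the algorithm of \cite{GKNS}, with $\bar f$ formed from finitely many means or harmonics of $f$. We let $u^0$ be the piecewise fine solution for the guess $U_0^0=u_0$ and $U_n^0=0$ for $n\ge1$. We also define
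\[
\rho_*(\kappa)=\frac{\kappa^\nu-1}{\kappa^\nu+1},\qquad \nu=\nu(\kappa)=\frac\pi{\pi+4\arctan\kappa^{-1/2}} .
\]

\begin{thm}\label{thm:lower}
Let either {\rm(a)} $0<\rho<q$, or {\rm(b)} $0<\rho<\rho_*(\kappa)$. There is $c_0=c_0(\alpha,\beta,\rho)>0$ with the following property. For all $k,P\ge1$ there exist $M$, $u_0$, a uniform partition, and a smooth time-independent $K$ satisfying Assumption~\ref{ass:K} with $A=I$, such that for every algorithm with $k$ rounds and width $P$ some bounded, piecewise smooth source gives
\[
\|u^0-u\|\le\alpha^{-1/2}\qquad\text{and}\qquad\|\hat u-u\|\ge c_0\rho^k .
\]
In case {\rm(b)}, the problem is a gradient problem.
\end{thm}

The \emph{optimal factor} of a class of problems is the infimum of all $\rho$ for which algorithms of some fixed width achieve $\|\hat u-u\|\le C\rho^k\|u^0-u\|$ after $k$ rounds, for all $k$, with one constant $C$ for the whole class.

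\begin{cor}\label{cor}
The optimal factor for the class of problems satisfying Assumptions~\ref{ass:K} and \ref{ass:f} is exactly $(\kappa-1)/(\kappa+1)$. For gradient problems, the optimal factor $\rho_{\rm opt}$ lies between $\rho_*(\kappa)$ and $q$, and
\[
\frac1{|\log\rho_{\rm opt}|}=\frac\kappa2\big(1+\Oh(\kappa^{-1/2}\log\kappa)\big)\qquad(\kappa\to\infty).
\]
\end{cor}
\begin{proof}
Combine Theorems~\ref{thm:opt} and \ref{thm:lower}, and use $1-\nu=\Oh(\kappa^{-1/2})$.
\end{proof}

Part (b) is the delicate one. A symmetric Jacobian suggests that Chebyshev acceleration should reduce $\kappa$ to $\sqrt\kappa$. We show that fast switching makes a gradient problem behave like a nonsymmetric one, and that the fine propagator does not reveal how this happens.

We fix $\delta'\in(0,\delta)$ and put $\alpha'=\gamma-\delta'$, $\beta'=\gamma+\delta'$, $s'=\sqrt{\alpha'\beta'}$ and $\kappa'=\beta'/\alpha'$. In case (a) let $\rho'=\delta'/\gamma$, and in case (b) let $\rho'=\rho_*(\kappa')$. We take $\delta'$ so close to $\delta$ that $\rho'>\rho$.

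\subsection{A spectrum that is hard for polynomials}

In case (a), let $\Gamma$ be the circle $|\zeta-\gamma|=\delta'$. In case (b), let $\Gamma$ consist of the points
\begin{equation}\label{eq:lens}
\zeta=p-\frac{c^2}{r+\ii\omega},\qquad p\in[\alpha',\beta'],\quad r=2\gamma-p,\quad c=\sqrt{(p-\alpha')(\beta'-p)},\quad \omega=\pm s' .
\end{equation}
A direct computation gives
\[
\frac{\zeta-\alpha'}{\beta'-\zeta}=\frac{p-\alpha'}{\beta'-p}\cdot\frac{\alpha'+\ii\omega}{\beta'+\ii\omega},
\]
and the last factor has the argument $\pm\theta$, where $\theta=\pi/2-2\arctan\kappa'^{-1/2}$. Thus $\Gamma$ is formed by two circular arcs joining $\alpha'$ and $\beta'$, and it lies in the disk $|\zeta-\gamma|\le\delta'$. The next lemma is a standard argument from potential theory; compare \cite{DTT}.

\begin{lem}\label{lem:poly}
There are distinct points $\zeta_1,\dots,\zeta_m\in\Gamma$, $m\ge k+2$, and a unit vector $b\in\R^m$ with nonzero entries, such that every complex polynomial $\varpi$ of degree at most $k$ satisfies
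\[
\sum_{i=1}^mb_i^2\,|1-\zeta_i\varpi(\zeta_i)|^2\ge\rho'^{\,2(k+1)} .
\]
\end{lem}
\begin{proof}
Let $\Psi$ map the exterior of $\Gamma$ conformally onto the exterior of the unit disk, with $\Psi(\infty)=\infty$. In case (a), $\Psi=(\zeta-\gamma)/\delta'$. In case (b), $w=(\zeta-\alpha')/(\zeta-\beta')$ maps the exterior onto the sector $|\arg w|<\pi-\theta$, so $\Psi=(1+w^{\nu'})/(1-w^{\nu'})$ with $\nu'=\nu(\kappa')$. In both cases $|\Psi(0)|=1/\rho'$.

The function $(1-\zeta\varpi)/\Psi^{k+1}$ is analytic in the exterior, including infinity, and continuous up to $\Gamma$. Its squared modulus is subharmonic. Hence the integral of $|1-\zeta\varpi|^2$ over $\Gamma$, with respect to the harmonic measure at $0$, is at least $\rho'^{\,2(k+1)}$. These integrals involve only finitely many moments of the measure. By Carath\'eodory's convex hull theorem, some probability measure $\sum_ib_i^2\delta_{\zeta_i}$ on $\Gamma$ has the same moments. If $m\le k+1$, then $1-\zeta\varpi$ could vanish at all $\zeta_i$, which is impossible.
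\end{proof}

\subsection{Switching between symmetric materials}

The next lemma realizes each point of \eqref{eq:lens} by Hermitian coefficients and one stiff variable. The propagator must be exactly diagonal, since otherwise the stiff variable would leak information to the algorithm.

\begin{lem}\label{lem:switch}
Let $\zeta$ be given by \eqref{eq:lens}, let $\tau>0$, and put $M_\mu=\diag(1,\mu)$. For every sufficiently small $\mu>0$ there is a piecewise smooth Hermitian $2\times2$ matrix $B(t)$ with eigenvalues in $[\alpha',\beta']$, such that the propagator of $M_\mu v'+B(t)v=0$ over $[0,\tau]$ is diagonal. Its first entry tends to $\e^{-\tau\zeta}$ as $\mu\to0$.
\end{lem}
\begin{proof}
For $\xi\in\C$ with $|\xi|\le\delta'$, let
\[
B_0=\begin{pmatrix}p&c\\c&r\end{pmatrix},\qquad B_\xi^{\rm end}=\begin{pmatrix}\gamma&\xi\\\bar\xi&\gamma\end{pmatrix},\qquad \Sigma(t)=\diag(1,\e^{\ii\omega t/\mu}).
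\]
The eigenvalues of $B_0$ are $\alpha'$ and $\beta'$, and those of $B_\xi^{\rm end}$ are $\gamma\pm|\xi|$. Fix $t_0>0$, to be chosen below, and put $\ell=\tau-2t_0\mu$. We use three consecutive phases:
\begin{itemize}
\item $B_\xi^{\rm end}$ for a time $t_0\mu$;
\item $\Sigma(t)B_0\Sigma(t)^*$, in the local time $t\in[0,\ell]$;
\item $\Sigma(\ell)(B_\xi^{\rm end})^\top\Sigma(\ell)^*$ for a time $t_0\mu$.
\end{itemize}
Here $\top$ denotes transposition without conjugation. Substituting $v=\Sigma\tilde v$ in the second phase shows that the propagator is $\Sigma(\ell)V$, where $V=V_2V_0V_1$ and
\[
V_1=\e^{-t_0\mu M_\mu^{-1}B_\xi^{\rm end}},\qquad V_0=\e^{-\ell M_\mu^{-1}\hat B},\qquad V_2=M_\mu^{-1}V_1^\top M_\mu,\qquad \hat B=B_0+\diag(0,\ii\omega).
\]
Since $\hat B^\top=\hat B$, the matrix $M_\mu V=V_1^\top M_\mu V_0V_1$ equals its transpose. It therefore suffices to find $\xi$ with $V_{12}=0$.

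As $\mu\to0$, one eigenvalue $\zeta_\mu$ of $M_\mu^{-1}\hat B$ tends to $\zeta$, and the other is $(r+\ii\omega)/\mu+\Oh(1)$. The first has an eigenvector $\phi=(1,y_\mu)^\top$ with $y_\mu\to y_0=-c/(r+\ii\omega)$. Its spectral projector is $\phi\phi^\top M_\mu/(\phi^\top M_\mu\phi)$, and $\phi^\top M_\mu\phi\to1$. Consequently,
\[
M_\mu V=\frac{\e^{-\ell\zeta_\mu}}{\phi^\top M_\mu\phi}\,aa^\top+\Oh(\e^{-r\tau/(2\mu)}),\qquad a=V_1^\top M_\mu\phi .
\]
We have
\[
V_1=\exp\Big[-t_0\begin{pmatrix}\mu\gamma&\mu\xi\\\bar\xi&\gamma\end{pmatrix}\Big],\qquad
\begin{pmatrix}\mu&0\\0&1\end{pmatrix}^{-1}V_1\begin{pmatrix}\mu&0\\0&1\end{pmatrix}=\exp\Big[-t_0\begin{pmatrix}\mu\gamma&\xi\\\mu\bar\xi&\gamma\end{pmatrix}\Big].
\]
So $(V_1)_{21}$ is bounded, $(V_1)_{11}\to1$, $(V_1)_{22}\to\e^{-\gamma t_0}$ and $(V_1)_{12}/\mu\to-c_1\xi$, where $c_1=(1-\e^{-\gamma t_0})/\gamma$. It follows that $a_1\to1$ and $a_2/\mu\to-c_1(\xi-\xi_*)$, with $\xi_*=\gamma y_0/(\e^{\gamma t_0}-1)$. Uniformly for $|\xi|\le\delta'$, we obtain
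\[
V_{11}\to\e^{-\tau\zeta},\qquad \xi+\frac{\e^{\tau\zeta}}{c_1\mu}V_{12}\to\xi_* .
\]
Choose $t_0$ so large that $|\xi_*|\le\delta'/2$. For small $\mu$, the second expression is a continuous map of the disk $|\xi|\le\delta'$ into itself. By Brouwer's theorem it has a fixed point, and there $V_{12}=0$.
\end{proof}

\subsection{Letting the source select the material}

We next construct one nonlinearity in which the source can select any coefficient matrix, as it selected $\beta$ in Example~\ref{ex}. Let $\mathcal S$ be the space of real $n\times n$ matrices in case (a), and of symmetric ones in case (b). We equip it with the Frobenius inner product and write $\|\cdot\|_2$ for the spectral norm.

\begin{lem}\label{lem:lift}
There are a number $\eta_0>0$ and a smooth map $K=(K_1,K_2)$ of $(v,z)\in\R^n\times(\R\times\mathcal S)$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $K$ satisfies \eqref{eq:sector} with $A=I$, and it is a gradient in case {\rm(b)}.
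\item[\rm(ii)] For given $v$ and $\varphi$, the solution $z(v,\varphi)$ of $K_2(v,z)=\varphi$ satisfies $|z(v,\varphi)-z(0,\varphi)|\le|v|$.
\item[\rm(iii)] Let $\varphi=\pm\Lambda(1,S)$ with $\Lambda\ge1$, $S\in\mathcal S$ and $\|S\|_2\le\delta'$. Then $K_1(v,z(v,\varphi))=(\gamma I+S)v$ for $|v|\le\eta_0\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $\delta''\in(\delta',\delta)$. Let $\Theta_0:\mathcal S\to\mathcal S$ be smooth, with $\|\Theta_0\|_2\le\delta''$ everywhere and $\Theta_0(S)=S$ for $\|S\|_2\le\delta'$. Let $\chi_1:\R\to[0,1]$ be smooth and even, zero near $0$, and equal to one for $|t|\ge(2+n\delta^2)^{-1/2}$. For $\varphi=(\varphi_0,\varphi_1)$ put
\[
\langle\varphi\rangle=(1+|\varphi|^2)^{1/2},\qquad \Theta(\varphi)=\chi_1(\varphi_0/\langle\varphi\rangle)\,\Theta_0(\varphi_1/\varphi_0).
\]
Then $\Theta(\varphi)=S$ for the values of $\varphi$ in (iii). Since $\Theta$ is a smooth function of $\varphi/\langle\varphi\rangle$, its derivatives of order $j$ are $\Oh(\langle\varphi\rangle^{-j})$.

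For small $\eta>0$, choose a smooth $\chi:[0,\infty)\to[0,1]$ which equals one on some interval $[0,2\eta_0]$, vanishes on $[\eta,\infty)$, and satisfies $|t\chi'|+|t^2\chi''|\le\eta$. A slowly varying function of $\log t$ has these properties. Below, $\chi$ stands for $\chi(|v|/\langle\varphi\rangle)$, and the constants in $\Oh$ do not depend on $\eta$.

In case (a), put $K(v,z)=(\gamma v+\chi\Theta(\varphi)v,\varphi)$ with $\varphi=\gamma z$. Its Jacobian is $\gamma I+\diag(\chi\Theta,0)+\Oh(\eta)$, and all claims follow for small $\eta$.

In case (b), put $h(v,\varphi)=\frac12\chi\,v^\top\Theta(\varphi)v$. Since $|v|\le\eta\langle\varphi\rangle$ on its support,
\[
h_{vv}=\chi\Theta+\Oh(\eta),\qquad h_{v\varphi}=\Oh(\eta),\qquad h_{\varphi\varphi}=\Oh(\eta^2),\qquad h_\varphi=\Oh(\eta|v|).
\]
Define $K=\nabla\Phi$, where
\[
\Phi(v,z)=\frac\gamma2|v|^2+\max_\varphi\Big(\varphi^\top z-\frac{|\varphi|^2}{2\gamma}+h(v,\varphi)\Big).
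\]
For small $\eta$ the function in parentheses is uniformly concave in $\varphi$. Its maximizer is determined by $z=\varphi/\gamma-h_\varphi(v,\varphi)$ and depends smoothly on $(v,z)$. Thus $K_2=\varphi$ and $K_1=\gamma v+h_v(v,\varphi)$, which gives (ii) and (iii). With $Y=(\gamma^{-1}I-h_{\varphi\varphi})^{-1}$,
\[
\nabla^2\Phi=\begin{pmatrix}\gamma I+h_{vv}+h_{v\varphi}Yh_{\varphi v}&h_{v\varphi}Y\\Yh_{\varphi v}&Y\end{pmatrix}=\gamma I+\diag(\chi\Theta,0)+\Oh(\eta),
\]
and (i) follows for small $\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\emph{Step 1: the multipliers.} Take $\zeta_i$ and $b$ from Lemma~\ref{lem:poly}. In case (a), put $\lambda_i=\e^{-\tau\zeta_i}$. In case (b), let $\lambda_i$ be the first entry of the propagator which Lemma~\ref{lem:switch} provides for $\zeta_i$, with a common $\mu$. Put $\tilde\zeta_i=(1-\lambda_i)/\tau$.

The minimum over $\varpi$ in Lemma~\ref{lem:poly} is a least squares problem of full rank, so it depends continuously on the points. We choose first $\tau\le1/\beta$ and then $\mu$ so small that $|\lambda_i|\le\e^{-\alpha\tau}$, $|\tilde\zeta_i|\le\beta$, and this minimum is at least $\rho'^{\,2(k+1)}/4$ for the points $\tilde\zeta_i$.

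Let $L_0=\diag(\lambda_i)$, and let $\K_j\subset\C^m$ be the complex span of $b,L_0b,\dots,L_0^jb$. The vector $\tau\sum_{n\ge0}L_0^nb$ has the entries $b_i/\tilde\zeta_i$. Its distance from $\K_k$ is therefore at least $\rho'^{\,k+1}/(2\beta)$.

Let $N$ be the smallest integer with $\e^{-\alpha(N-1)\tau}\le\alpha\rho'^{\,k+1}/(4\beta)$. The terms with $n\ge N$ contribute at most $\rho'^{\,k+1}/(4\beta)$ to the sum. Moreover, $T=N\tau\le C(k+1)$, where $C$ depends only on $\alpha$, $\beta$ and $\rho'$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dist}
\sum_{n=0}^{N-1}\tau\operatorname{dist}(L_0^nb,\K_k)^2\ge\frac{\rho'^{\,2(k+1)}}{16\beta^2C(k+1)} .
\end{equation}
We use the partition $T_n=n\tau$.

\emph{Step 2: the public data.} Let $X$ be the direct sum of a zeroth copy and $(k+1)PN$ further copies of $\C^m$, regarded as a real Euclidean space. Let $L$ act as $L_0$ on each copy, and let $x_0=(b,0,\dots,0)$. Let $\Omega$ be a real orthogonal map of $X$, to be chosen later.

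In case (a), put $v=x\in X$ and $M_1=I$. Let $B^\Omega=\Omega^\top B\Omega$, where $B$ acts as $\diag(\zeta_i)$ on each copy.

In case (b), put $v=(x,y)\in X\times X$ and $M_1=\diag(I,\mu I)$. Let $B(t)$ couple each complex coordinate of $x$ with the same coordinate of $y$ by the corresponding matrix of Lemma~\ref{lem:switch}, extended with period $\tau$. This is a real symmetric operator. Let $B^\Omega(t)=\diag(\Omega,I)^\top B(t)\diag(\Omega,I)$.

In both cases $\|B^\Omega(t)-\gamma I\|_2\le\delta'$. On every interval, the propagator of
\begin{equation}\label{eq:lin}
M_1v'+B^\Omega(t)v=0
\end{equation}
maps $x$ to $\Omega^\top L\Omega x$. In case (b) it acts on $y$ separately, by a matrix which does not depend on $\Omega$.

We take $K$ from Lemma~\ref{lem:lift} with $n=\dim v$. We put $M=\diag(M_1,0)$, and we let $u_0$ have the $x$-component $x_0$ and all other components zero. None of these data depends on $\Omega$.

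\emph{Step 3: the adversary.} We run the given algorithm. Each request for a value or an integral of $f$ is answered by zero, and each call of $\F_n$ by the propagator of \eqref{eq:lin}. Following Nemirovsky's resisting oracle for linear equations \cite{Nem}, we construct $\Omega$ during the run.

We maintain a subspace $\mathcal E\subset X$ on which the isometry $\Omega$ is already defined, starting with $\mathcal E=\R x_0$ and $\Omega x_0=x_0$. After $j$ rounds the following holds: all vectors in $\Omega\mathcal E$ have their zeroth component in $\K_j$, and they vanish outside the zeroth copy and at most $jPN$ further copies.

In round $j+1$ we first go through the queried vectors $x$. If $x\notin\mathcal E$, we map its normalized component orthogonal to $\mathcal E$ to a unit vector in an unused copy, and we enlarge $\mathcal E$. After this, all vectors $L\Omega x$ have their zeroth component in $\K_{j+1}$ and involve no additional copies. We then go through these vectors. If $L\Omega x\notin\Omega\mathcal E$, we take any unit vector orthogonal to $\mathcal E$, map it to the normalized component of $L\Omega x$ orthogonal to $\Omega\mathcal E$, and enlarge $\mathcal E$. Now all answers $\Omega^{-1}L\Omega x$ are determined, and the stated property holds for $j+1$.

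After round $k$, we treat the $x$-components $\hat x_n$ of the outputs $\hat U_n$ like queried vectors, and we then extend $\Omega$ to all of $X$. The zeroth component of $\Omega\hat x_n$ lies in $\K_k$. The solution of \eqref{eq:lin} starting from $u_0$ has $x(T_n)=\Omega^\top L^nx_0$. Hence
\begin{equation}\label{eq:out}
|\hat x_n-x(T_n)|=|\Omega\hat x_n-L^nx_0|\ge\operatorname{dist}(L_0^nb,\K_k).
\end{equation}

\emph{Step 4: the source.} Finitely many trajectories of \eqref{eq:lin} are relevant: those starting from the queries, the outputs, and $u_0$. Choose $\Lambda\ge1$ so large that all of them stay in the ball $|v|\le\eta_0\Lambda$. Put
\[
f(t)=\big(0,\varphi(t)\big),\qquad \varphi(t)=\sigma(t)\,\Lambda\,\big(1,B^\Omega(t)-\gamma I\big),\qquad \sigma(t)\in\{-1,1\}.
\]
By Lemma~\ref{lem:lift}(iii) and uniqueness, these trajectories are the $v$-components of the solutions of \eqref{eq:dae}, whatever the signs $\sigma(t)$ are.

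The Hobby--Rice theorem \cite{HR} states that for finitely many integrable real functions on an interval, some step function with values $\pm1$ is orthogonal to all of them. We use it to choose $\sigma$ so that all requested integrals of $f$ vanish. We also set $f=0$ at the finitely many requested points. All answers given in Step 3 are then correct for this source.

\emph{Step 5: the errors.} Let $w$ be the $v$-component of $\hat u-u$ on $I_{n+1}$. It solves \eqref{eq:lin}, so the derivative of its $x$-component is bounded by $\beta|w|$. Therefore
\[
\sqrt\tau\,|\hat x_n-x(T_n)|\le(1+\beta\tau)\|w\|_{L^2(I_{n+1})}\le2\|\hat u-u\|_{n+1} .
\]
With \eqref{eq:out} and \eqref{eq:dist}, this gives $\|\hat u-u\|^2\ge\rho'^{\,2(k+1)}/(64\beta^2C(k+1))$. Since $\rho'>\rho$, the right-hand side is at least $c_0^2\rho^{2k}$.

Finally, $u^0=u$ on $I_1$, and the $v$-component of $u^0$ vanishes on the other intervals. For the $v$-component of $u$, \eqref{eq:lin} gives $2\alpha\int_0^T|v|^2\dt\le|x_0|^2=1$. By Lemma~\ref{lem:lift}(ii), $\|u^0-u\|^2\le2\int_0^T|v|^2\dt\le1/\alpha$. This completes the proof.

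\begin{rem}
\upshape Theorem~\ref{thm:lower} is a worst-case statement. The dimension and the number of intervals depend on $k$, the dimension also depends on $P$, and the amplitude of the source depends on the algorithm. This matches the upper bounds, which are uniform in all these quantities. The theorem does not concern methods such as \cite{ES}, which access the source outside the fine propagator on the whole fine grid.
\end{rem}

\section{Application to the eddy current problem}\label{sec:eddy}

Consider the two-dimensional eddy current model of \cite{GKNS} with homogeneous Dirichlet conditions and voltage-driven stranded conductors. A conforming finite element discretization gives
\[
M_\sigma a'+K(a)=X_{\rm w}\,i,\qquad R\,i+X_{\rm w}^\top a'=v(t).
\]
Here $a$ is the magnetic vector potential, $M_\sigma$ is the singular conductivity matrix, $X_{\rm w}$ contains the winding functions, $R$ contains the resistances, and $v$ contains the PWM voltages. Eliminating the currents $i$ yields \eqref{eq:dae} with
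\[
M=M_\sigma+X_{\rm w}R^{-1}X_{\rm w}^\top,\qquad f=X_{\rm w}R^{-1}v .
\]

Let $\nu(\mathbf r,B)$ now denote the reluctivity at the point $\mathbf r$ and the flux density $B\ge0$. Suppose that $\nu$ and the differential reluctivity $\partial_B(\nu B)$ both lie in $[\nu_-(\mathbf r),\nu_+(\mathbf r)]$, where $\nu_\pm$ are bounded and bounded away from zero. Let
\[
\kappa=\operatorname*{ess\,sup}_{\mathbf r}\frac{\nu_+(\mathbf r)}{\nu_-(\mathbf r)}>1,
\]
and let $A$ be the stiffness matrix for the reluctivity $(\nu_-+\nu_+)/2$.

\begin{cor}
Theorems~\ref{thm:opt} and \ref{thm:cheap} hold for this model with the above $\kappa$ and with $\alpha=1-q$, $\beta=1+q$, for the initial value problem and for the time-periodic problem. The factors do not depend on the mesh, the conductivity, the time steps, the number of intervals, or the switching pattern.
\end{cor}
\begin{proof}
The map $K$ is the gradient of the magnetic energy. The Hessian of the energy density with respect to the flux density vector has the eigenvalues $\nu$ and $\partial_B(\nu B)$. They lie between $1-q$ and $1+q$ times $(\nu_-+\nu_+)/2$. Integration over the domain gives Assumption~\ref{ass:K}, and Remark~\ref{rem:per} covers the periodic case.
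\end{proof}

The ratio $\kappa$ is taken pointwise, so the jump between iron and air does not enter. If the rotor motion is prescribed and the moving band does not conduct, then $M$ stays constant, and Theorem~\ref{thm:opt} applies with $A(t)$ assembled at the current rotor position.

For strongly saturating materials, $\kappa$ is large. However, the proofs use \eqref{eq:sector} only for the pairs $u(t),u^k(t)$. One may therefore take for $A_n$ the tangent stiffness along a coarse solution with smooth input. As long as \eqref{eq:sector} holds for these pairs with a smaller $\delta/\gamma$, the correspondingly better factor applies.

\section{Conclusions}\label{sec:concl}

For strongly monotone, Lipschitz parabolic problems with a possibly singular mass matrix, Parareal can be made to converge globally at a rate which depends on the contrast $\kappa$ alone. No smoothness of the source is needed. The factor $(\kappa-1)/(\kappa+1)$ is attained with a linear coarse propagator, and no deterministic method based on fine propagators does better. For gradient problems, the optimal number of iterations is $\kappa/2$ to leading order for each error reduction by the factor $\e$, and two linear Backward Euler half steps achieve it.

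Three questions remain open. For gradient problems with a fixed $\kappa$, we have located the optimal factor only between $\rho_*(\kappa)$ and $q$. The problems in our lower bound are abstract systems, and we do not know whether they can be realized by finite element models of a machine. Finally, our estimates do not cover the coupling with the mechanical equation of motion.

\end{document}
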